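# Global solutions to the Alber–Zhu phase-field models in several space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two phase-field models for elastic solids, due to H.-D. Alber and P. Zhu, in which the mobility is the modulus of the gradient of the order parameter. Their global solvability was known only for one-dimensional or spherically symmetric configurations. For the conserved model we construct global finite-energy weak solutions in dimensions two and three. For the non-conserved model we prove, in every dimension, existence, uniqueness, instantaneous Lipschitz regularity and the existence of a global attractor.

## 1 Introduction

We consider an elastic body occupying a bounded domain $\Omega\subset\mathbb R^d$. Its displacement $u$ and its order parameter $S$ obey

$$-\operatorname{div}\sigma=b,\qquad \sigma=\mathbb C(\varepsilon(u)-\bar\varepsilon S),\qquad \mu=-\Delta S+W'(S)-\sigma:\bar\varepsilon, \tag{1.1}$$

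together with one of the evolution laws

$$S_t=\operatorname{div}(|\nabla S|\nabla\mu)\qquad\text{(conserved model)}, \tag{1.2}$$

$$S_t=-|\nabla S|\,\mu\qquad\text{(non-conserved model)}. \tag{1.3}$$

Here $\varepsilon(u)$ is the symmetric gradient, $\mathbb C$ the elasticity tensor, $\bar\varepsilon$ the misfit strain, $b$ the load and $W$ a multi-well potential. The kinetic and gradient-energy coefficients have been set to $1$ by rescaling $t$, $\mathbb C$, $b$ and $W$.

Without the factor $|\nabla S|$, these are the Cahn–Hilliard and Allen–Cahn equations with elasticity. Alber and Zhu [2, 3, 4] obtained that factor by regularizing sharp interface laws driven by configurational forces. Equation (1.2) describes diffusion of atoms along an interface, and (1.3) describes martensitic transformations.

For (1.1), (1.3) in one space dimension, weak solutions were constructed in [2, 5] and viscosity solutions in [21]. The latter paper states the multi-dimensional problem as open. Spherically symmetric solutions are treated in [18], and viscosity solutions of a single degenerate equation of this type in [23]. For (1.1)–(1.2), the existence proof of [4] requires the unknowns to depend on one space variable, and [22] deals with the spherically symmetric case. We know of no global existence result for either coupled system when $d\ge2$ and no symmetry is imposed.

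Three obstacles appear in higher dimensions. The stress depends on $S$ through a singular integral operator, which need not be bounded on $L^\infty$. The term $|\nabla S|\Delta S$ is no longer a divergence. Finally, the weak form of (1.2) contains a product of second derivatives, and the entropy estimate used for mobilities depending on $S$ alone [12] is not available.

We solve the multi-dimensional problem for both models. Theorem 1 gives global weak solutions of the conserved model for $d\le3$ and all finite-energy data. The mobility may also depend on the orientation of the interface and on $\mu$, as in Gurtin's theory [15]. For the non-conserved model and any $d$, Theorem 2 gives a solution which becomes Lipschitz at once and satisfies the equation both in the viscosity sense and almost everywhere. Theorems 3 and 4 add uniqueness, continuous dependence and a global attractor.

Several of our tools have precedents. The first step of Lemma 2.2 localizes an argument of Grasselli, Miranville, Rossi and Schimperna [14], who obtain strong convergence of the chemical potential by testing its defining relation with the potential itself. The truncation used in that step is in the spirit of [9]. For (1.3) we use the two-point maximum principle [7, 16], a logarithmic inequality of Beale–Kato–Majda type [8], a Hessian inequality related to those of [10], and a regularization of $|\nabla S|$ similar to the one in [18]. Viscosity solutions with a frozen nonlocal term are familiar from dislocation dynamics [6].

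Section 2 contains the notation and three lemmas, and Section 3 the statements. Sections 4–6 are devoted to the proofs. The approximate solutions of the non-conserved model are constructed in the Appendix.

## 2 Preliminaries

**Notation and function spaces.** The domain $\Omega$ is bounded and connected, with $C^\infty$ boundary and outer normal $\nu$, and $Q=\Omega\times(0,T)$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $[\cdot]_\gamma$ for the Hölder seminorm. We set

$$H=L^2(\Omega),\quad V=H^1(\Omega),\quad Z=\{z\in H^2(\Omega):\partial_\nu z=0\},\quad X=\{z\in C(\overline\Omega):z|_{\partial\Omega}=0\}.$$

Functions in $X$ are extended by zero, and $\operatorname{Lip}z$ is the Lipschitz constant of the extension. The matrix $\bar\varepsilon$ is constant and symmetric. The tensor $\mathbb C$ is a constant, symmetric, positive definite map on symmetric matrices. We always impose $u=0$ on $\partial\Omega$.

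**Eliminating the displacement.** Let $u\in H^1_0(\Omega)^d$ solve $-\operatorname{div}(\mathbb C\varepsilon(u)-F)=b$. We use the following classical estimates [1, 13], where $2\le q<\infty$ and $0<\gamma<1$.

- **(E1)** $\|\nabla u\|\le C(\|F\|+\|b\|)$ and $\|u\|_{W^{2,q}}\le C(\|F\|_{W^{1,q}}+\|b\|_q)$.
- **(E2)** If $b=0$ and $F\in C^\gamma(\overline\Omega)$, then $u\in C^{1,\gamma}(\overline\Omega)$.
- **(E3)** If $b=0$, $x\in\Omega$, $0<r\le\operatorname{diam}\Omega$, and $F$ is $\gamma$-Hölder on $\Omega\cap B_r(x)$, then $\nabla u$ is continuous near $x$ and
$$|\nabla u(x)|\le C\big(r^{-d/2}\|\nabla u\|+r^\gamma[F]_{\gamma,\Omega\cap B_r(x)}\big).$$

Denote by $u_z$ the solution for $F=\mathbb C\bar\varepsilon z$, $b=0$, and by $u_b$ the solution for $F=0$. Set

$$Kz=\bar\varepsilon:\mathbb C(\bar\varepsilon z-\varepsilon(u_z)),\qquad f=\bar\varepsilon:\mathbb C\varepsilon(u_b),\qquad g(t,z)=f(t)-W'(z)-Kz,$$

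and write $g[S](t)=g(t,S(t))$. Then (1.1) is equivalent to $u=u_S+u_b$ and

$$\mu=-\Delta S-g[S]. \tag{2.1}$$

**Lemma 2.1.** *The operator $K$ is bounded on $H$ and on $V$, and it is symmetric and nonnegative on $H$. If $0\ne z\in C^\gamma(\overline\Omega)$, then $Kz\in C(\overline\Omega)$ and*

$$\|Kz\|_\infty\le C_\gamma\|z\|_\infty\ln\big(e+[z]_\gamma/\|z\|_\infty\big). \tag{2.2}$$

*Proof.* Boundedness follows from (E1), and continuity of $Kz$ from (E2). Testing the equation for $u_z$ by $u_y$ gives

$$\int_\Omega yKz=\int_\Omega(\bar\varepsilon y-\varepsilon(u_y)):\mathbb C(\bar\varepsilon z-\varepsilon(u_z)),$$

which proves symmetry and nonnegativity.

Fix $x\in\Omega$ and an integer $N\ge0$, and let $r_j=2^{-j}\operatorname{diam}\Omega$. Write $z=z_0+\dots+z_N$, where $z_N$ is the restriction of $z$ to $B_{r_N}(x)$ and, for $j<N$, $z_j$ is its restriction to $B_{r_j}(x)\setminus B_{r_{j+1}}(x)$. By (E1), $\|\nabla u_{z_j}\|\le Cr_j^{d/2}\|z\|_\infty$. We apply (E3) with $r=r_{j+1}$ for $j<N$ and with $r=r_N$ for $j=N$. Summing over $j$, we obtain

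$$|Kz(x)|\le C\big((N+1)\|z\|_\infty+2^{-N\gamma}[z]_\gamma\big).$$

The least $N$ with $2^{-N\gamma}[z]_\gamma\le\|z\|_\infty$ gives (2.2). ∎

The function $y\ln(e+\Lambda/y)$ increases in both $y$ and $\Lambda$. Hence upper bounds for $\|z\|_\infty$ and $[z]_\gamma$ may be inserted in (2.2).

**Compactness of second derivatives.** The next lemma is the main tool for the conserved model. Its hypotheses give no uniform control of third derivatives near critical points.

**Lemma 2.2.** *Let $z_n\in L^2(0,T;Z\cap H^3(\Omega))$ be bounded in $L^2(0,T;Z)$ and converge to $z$ in $L^2(0,T;V)$. Set $\theta_n=\min\{|\nabla z_n|,1\}$, and assume that $\theta_n^{1/2}\nabla\Delta z_n$ is bounded in $L^2(Q)$. Then $\Delta z_n\to\Delta z$ in measure on $Q$.*

*Proof.* Write $v_n=\nabla z_n$, $v=\nabla z$, $w_n=-\Delta z_n$ and $\theta=\min\{|v|,1\}$. Let $\mathcal T(r)=\max\{-1,\min\{r,1\}\}$ and $\Phi(r)=r\mathcal T(r)=\min\{r^2,|r|\}$. The boundary condition gives

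$$\iint_Qw_n\xi=\iint_Qv_n\cdot\nabla\xi\qquad\text{for all }\xi\in L^2(0,T;V). \tag{2.3}$$

*Step 1: the set $\{v\ne0\}$.* Take $\xi=\theta_n\theta_k\mathcal T(w_n-w_k)$. Then

$$|\nabla\xi|\le|D^2z_n|+|D^2z_k|+\theta_n|\nabla w_n|+\theta_k|\nabla w_k|,$$

which is bounded in $L^2(Q)$. Subtracting (2.3) for $n$ and for $k$, we find

$$\iint_Q\theta_n\theta_k\Phi(w_n-w_k)\le C\|v_n-v_k\|_{L^2(Q)}\to0\qquad\text{as }n,k\to\infty.$$

Now $\theta_n\theta_k\to\theta^2$ in $L^2(Q)$, while $\Phi(w_n-w_k)$ is bounded in $L^2(Q)$. Therefore $\iint_Q\theta^2\Phi(w_n-w_k)\to0$, and $w_n$ is a Cauchy sequence in measure on $\{v\ne0\}$.

*Step 2: the set $N=\{v=0\}$.* For $0<\epsilon\le1/2$, put $\delta=\epsilon^{1/\epsilon}$ and $\eta(p)=(1+|p|^2/\delta^2)^{-\epsilon/2}$. This function is smooth and bounded by $1$, with $\eta(0)=1$. It also satisfies

$$|p|\,|\nabla\eta(p)|\le\epsilon,\qquad |p|\,\eta(p)\le\epsilon|p|^{1-\epsilon}\le\epsilon(1+|p|)\min\{|p|,1\}^{1/2}.$$

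Choosing $\xi=\eta(v_n)\mathcal T(w_n)$ in (2.3), we get

$$\iint_Q\eta(v_n)\Phi(w_n)\le\epsilon\iint_Q\Big(|D^2z_n|+(1+|v_n|)\theta_n^{1/2}|\nabla w_n|\Big)\le C\epsilon,$$

with $C$ independent of $n$ and $\epsilon$. Since $\eta(v_n)\to1$ in $L^2(N)$, it follows that $\limsup_n\iint_N\Phi(w_n)\le C\epsilon$. As $\epsilon$ is arbitrary, $w_n\to0$ in measure on $N$.

Thus $w_n$ converges in measure on $Q$. The limit coincides with its weak limit in $L^2(Q)$, which is $-\Delta z$. ∎

**A weighted Hessian inequality.**

**Lemma 2.3.** *Let $z\in C^2(\Omega)$, $\kappa>0$, $\rho=(\kappa^2+|\nabla z|^2)^{1/2}$ and $\zeta\in C_c^\infty(\Omega)$. Then*

$$\int_\Omega\zeta^2\rho|D^2z|^2\le C(d)\int_\Omega\big(\zeta^2\rho|\Delta z|^2+\rho^3|\nabla\zeta|^2\big).$$

*Proof.* By mollification we may assume that $z$ is smooth. Let $v=\nabla z$ and $Y=v\Delta z-D^2z\,v$. Then $\operatorname{div}Y=|\Delta z|^2-|D^2z|^2$. Since $D^2z\,v=\rho\nabla\rho$, we also have

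$$\nabla\rho\cdot Y\le\rho\big(|\nabla\rho||\Delta z|-|\nabla\rho|^2\big)\le\tfrac14\rho|\Delta z|^2.$$

Hence $\rho|D^2z|^2\le\frac54\rho|\Delta z|^2-\operatorname{div}(\rho Y)$. We multiply by $\zeta^2$, integrate by parts, and conclude by $|Y|\le C\rho|D^2z|$ and Young's inequality. ∎

## 3 Main results

### 3.1 Global existence for the conserved model

We treat the more general equation

$$S_t=\operatorname{div}\big(|\nabla S|A(S,\nabla S,\mu)\nabla\mu\big),$$

with $\partial_\nu S=0$ and no flux across $\partial\Omega$. The model (1.2) corresponds to $A=I$.

**Assumptions.**

- **(H1)** $d\le3$, $W\in C^2(\mathbb R)$, $W\ge0$, and $-C\le W''(r)\le C(1+r^4)$.
- **(H2)** $b\in W^{1,1}(0,T;H^d)$.
- **(H3)** $A$ is a continuous symmetric matrix function on $\mathbb R\times(\mathbb R^d\setminus\{0\})\times\mathbb R$, with $c_0I\le A\le c_1I$ and $c_0>0$. We set $A(r,0,m)=I$.

Condition (H1) covers the usual quartic and sextic potentials. By (H2) and (E1), $f\in W^{1,1}(0,T;V)$. The energy of the system is, up to a function of $t$ alone,

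$$\mathcal E(t,z)=\int_\Omega\Big(\tfrac12|\nabla z|^2+W(z)+\tfrac12zKz-f(t)z\Big).$$

**Problem 1.** Find $S\in L^\infty(0,T;V)\cap L^2(0,T;Z)\cap H^1(0,T;W^{1,4}(\Omega)')$ with $S(0)=S_0$, and $G\in L^2(Q)^d$ vanishing a.e. on $\{\nabla S=0\}$, such that the function $\mu$ in (2.1) belongs to $L^2(Q)$ and

$$\nabla(|\nabla S|\mu)-\mu\nabla|\nabla S|=|\nabla S|^{1/2}G\qquad\text{in }\mathcal D'(Q), \tag{3.1}$$

$$\langle S_t,\phi\rangle+\int_\Omega|\nabla S|^{1/2}A(S,\nabla S,\mu)G\cdot\nabla\phi=0\qquad\text{for all }\phi\in W^{1,4}(\Omega),\text{ a.e. in }(0,T). \tag{3.2}$$

Relation (3.1) determines $G$ from $S$, and $G=|\nabla S|^{1/2}\nabla\mu$ wherever $S$ and $\mu$ are smooth. For $A=I$ and smooth $\phi$ with $\partial_\nu\phi=0$, the two relations give $\langle S_t,\phi\rangle=\int_\Omega\mu\operatorname{div}(|\nabla S|\nabla\phi)$. Thus (1.2) holds in the sense of distributions on all of $Q$, including the critical set of $S$.

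**Theorem 1.** *Assume (H1)–(H3). For every $S_0\in V$, Problem 1 has a solution with*

$$S\in L^4(0,T;Z),\qquad\mu\in L^{8/3}(0,T;L^3(\Omega)).$$

*The integral of $S$ is conserved. For $s=0$ and a.e. $s\in(0,T)$, and for all $t\in[s,T]$,*

$$\mathcal E(t,S(t))+\int_s^t\!\!\int_\Omega A(S,\nabla S,\mu)G\cdot G\le\mathcal E(s,S(s))-\int_s^t\!\!\int_\Omega f_tS. \tag{3.3}$$

*If (H2) holds for every $T$, there is such a solution on $(0,\infty)$.*

### 3.2 Global existence for the non-conserved model

Now $d\ge1$ is arbitrary, and we impose $S=0$ on $\partial\Omega$. In place of (H1)–(H3) we assume only

- **(H4)** $W\in C^2(\mathbb R)$, and $b:[0,\infty)\to L^q(\Omega)^d$ is bounded and continuous for some $q>\max\{d,2\}$.

Then $f$ is bounded and continuous with values in $C(\overline\Omega)$.

**Problem 2.** Find $S\in C([0,T];X)$ with $S(0)=S_0$, such that $t^k[S(t)]_\gamma$ is bounded on $(0,T]$ for some $k\ge0$ and $\gamma\in(0,1)$, and such that

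$$S_t=|\nabla S|\big(\Delta S+g[S]\big)\qquad\text{in }Q \tag{3.4}$$

in the viscosity sense.

By Lemma 2.1, the Hölder condition makes $g[S]$ continuous on $\overline\Omega\times(0,T]$. So (3.4) has its usual meaning [11], with $g[S]$ regarded as a given coefficient.

**Theorem 2.** *Assume (H4). Let $M\ge1$ and $S_0\in X$ with $\|S_0\|_\infty\le M$. For every $T>0$, Problem 2 has a solution satisfying*

$$\inf S_0\le S\le\sup S_0,\qquad\operatorname{Lip}S(t)\le C_M(1+t^{-1/3}), \tag{3.5}$$

*where $C_M$ is independent of $T$ and $S_0$. Moreover, for every $s\in(0,T)$,*

$$S_t\in L^2(\Omega\times(s,T)),\qquad U:=|\nabla S|^{1/2}\nabla S\in L^2(s,T;H^1_{\rm loc}(\Omega)^d), \tag{3.6}$$

*and, a.e. in $Q$,*

$$S_t=\operatorname{div}(|\nabla S|\nabla S)-\frac23\,\frac{\nabla S}{|\nabla S|^{1/2}}\cdot\nabla|U|+|\nabla S|\,g[S]. \tag{3.7}$$

The quotient in (3.7) is $0$ where $\nabla S=0$. For smooth $S$, the first two terms on the right add up to $|\nabla S|\Delta S$. When $d=1$ they reduce to $\frac12(|S_x|S_x)_x$, the expression used in [2]. Note also that (3.5) preserves the physical range $0\le S\le1$.

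Bounded data of finite energy need not be continuous. They are covered by the following variant.

**Proposition 3.1.** *Assume (H4), and let $S_0\in H^1_0(\Omega)\cap L^\infty(\Omega)$. Then there is $S\in L^\infty(0,T;H_0^1(\Omega))\cap C([0,T];H)$ with $S(0)=S_0$ which satisfies (3.4)–(3.7).*

### 3.3 Well-posedness and global attractor for the non-conserved model

**Theorem 3.** *Assume (H4). The solution of Problem 2 is unique, and hence is defined for all $t\ge0$. Two solutions with $\|S_0^i\|_\infty\le M$, $M\ge1$, satisfy*

$$\frac{\|S^1(t)-S^2(t)\|_\infty}{2eM}\le\left(\frac{\|S_0^1-S_0^2\|_\infty}{2eM}\right)^{\exp(-C_M(t+\sqrt t))}. \tag{3.8}$$

**Theorem 4.** *Assume (H4), with $b$ independent of time. For each $M\ge1$, Problem 2 generates a semigroup of continuous maps on $X_M=\{z\in X:\|z\|_\infty\le M\}$. This semigroup has a compact global attractor, which is bounded in $W^{1,\infty}(\Omega)$.*

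**Remark 3.2.** We make no uniqueness claim for Problem 1. Theorem 3 concerns viscosity solutions: we do not prove that every function satisfying (3.6)–(3.7) is one.

## 4 Proof of Theorem 1

Let $V_n$ be spanned by the first $n$ eigenfunctions of the Neumann Laplacian, and let $P_n$ be the $H$-orthogonal projection onto $V_n$. The $P_n$ are uniformly bounded on $V$ and on $Z$. We seek $S_n(t)\in V_n$ with $S_n(0)=P_nS_0$ and

$$\int_\Omega\partial_tS_n\,\phi+\int_\Omega|\nabla S_n|A_n\nabla\mu_n\cdot\nabla\phi=0\qquad\text{for all }\phi\in V_n, \tag{4.1}$$

$$-\Delta S_n=\mu_n+h_n,\qquad h_n=P_ng[S_n], \tag{4.2}$$

where $A_n=A(S_n,\nabla S_n,\mu_n)$. The function $|p|A(r,p,m)$ is continuous everywhere, so Peano's theorem gives a local solution. The first estimate below extends it to $[0,T]$.

We write $v_n=\nabla S_n$, $G_n=|v_n|^{1/2}\nabla\mu_n$ and $D_n(t)=1+\|G_n(t)\|$. All constants are independent of $n$.

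### 4.1 A priori estimates

**First estimate.** The choice $\phi=1$ shows that $\int_\Omega S_n$ is constant. The choice $\phi=\mu_n$ and the symmetry of $K$ give

$$\frac{d}{dt}\mathcal E(t,S_n)+\int_\Omega A_nG_n\cdot G_n=-\int_\Omega f_tS_n. \tag{4.3}$$

Since $W$ and $K$ are nonnegative, Poincaré's inequality yields $\|S_n\|_V^2\le C(\mathcal E(t,S_n)+C)$. Moreover, $\mathcal E(0,\cdot)$ is continuous on $V\subset L^6(\Omega)$. By Gronwall's lemma,

$$\|S_n\|_{L^\infty(0,T;V)}+\|D_n\|_{L^2(0,T)}\le C. \tag{4.4}$$

**Second estimate.** We test (4.2) by $-\Delta S_n\in V_n$. Using $W''\ge-C$, the boundedness of $K$ on $V$, and (4.4), we get

$$\|\Delta S_n\|^2=\int_\Omega\nabla\mu_n\cdot v_n+\int_\Omega\nabla g[S_n]\cdot v_n\le\|G_n\|\,\|v_n\|_1^{1/2}+C.$$

Consequently,

$$\|S_n\|_{H^2}\le CD_n^{1/2}. \tag{4.5}$$

**Third estimate.** For $d\le3$ we have $\|z\|_{10}^5\le C\|z\|_V^4\|z\|_{H^2}$ and $\|z\|_{12}^4\le C\|z\|_V^3\|z\|_{H^2}$. Together with (H1), these give

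$$\|g[S_n]\|\le C(1+\|S_n\|_{10}^5)\le CD_n^{1/2},\qquad\|\nabla g[S_n]\|\le C(1+\|S_n\|_{12}^4\|v_n\|_6)\le CD_n.$$

The same bounds hold for $h_n$. Interpolating between $H$ and $L^6(\Omega)$, we obtain

$$\|h_n\|_V\le CD_n,\qquad\|g[S_n]\|_3+\|h_n\|_3\le CD_n^{3/4}. \tag{4.6}$$

**Fourth estimate.** Relation (4.2) holds pointwise, so we may multiply it by $|\mu_n|\mu_n$. This gives

$$\|\mu_n\|_3^3=2\int_\Omega|\mu_n|\nabla\mu_n\cdot v_n-\int_\Omega h_n|\mu_n|\mu_n\le2\|G_n\|\,\|v_n\|_3^{1/2}\|\mu_n\|_3+\|h_n\|_3\|\mu_n\|_3^2.$$

By (4.5) and (4.6), $\|\mu_n\|_3^2\le CD_n^{5/4}+CD_n^{3/4}\|\mu_n\|_3$. Hence $\|\mu_n\|_3\le CD_n^{3/4}$, and

$$\mu_n\text{ and }g[S_n]\text{ are bounded in }L^{8/3}(0,T;L^3(\Omega))\subset L^{8/3}(Q). \tag{4.7}$$

**Fifth estimate.** The flux $J_n=|v_n|^{1/2}A_nG_n$ satisfies $\|J_n\|_{4/3}\le C\|v_n\|^{1/2}\|G_n\|\le CD_n$. Also $\|\nabla P_n\phi\|_4\le C\|\phi\|_Z$. Therefore (4.1) shows that $\partial_tS_n$ is bounded in $L^2(0,T;Z')$.

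### 4.2 Passage to the limit

By the Aubin–Lions–Simon theorem [19], along a subsequence,

$$S_n\to S\ \text{ in }L^2(0,T;V)\cap C([0,T];H),\qquad S_n\rightharpoonup S\ \text{ in }L^4(0,T;Z),\qquad G_n\rightharpoonup\widetilde G\ \text{ in }L^2(Q).$$

Set $v=\nabla S$. Then $g[S_n]\to g[S]$ in measure, and by (4.7) also in $L^2(Q)$. It follows that $h_n\to g[S]$ in $L^2(Q)$.

From (4.2) we have

$$\min\{|v_n|,1\}^{1/2}|\nabla\Delta S_n|\le|G_n|+|\nabla h_n|.$$

The right-hand side is bounded in $L^2(Q)$ by (4.4) and (4.6). Lemma 2.2 now gives $\Delta S_n\to\Delta S$ in measure. So $\mu_n$ converges in measure to the function $\mu$ of (2.1). By (4.7) and Vitali's theorem,

$$\mu_n\to\mu\qquad\text{strongly in }L^2(Q). \tag{4.8}$$

Passing to a further subsequence, we may assume that $S_n$, $v_n$ and $\mu_n$ converge a.e.

Consider the identity

$$\nabla(|v_n|\mu_n)-\mu_n\nabla|v_n|=|v_n|^{1/2}G_n.$$

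We have $|v_n|\to|v|$ and $\nabla|v_n|\rightharpoonup\nabla|v|$ in $L^2(Q)$, and $|v_n|^{1/2}\to|v|^{1/2}$ in $L^4(Q)$. Thanks to (4.8), each term converges in $\mathcal D'(Q)$. We obtain (3.1) with $G=\mathbf 1_{\{v\ne0\}}\widetilde G$.

Write $A=A(S,v,\mu)$. Then $|v_n|^{1/2}A_n\to|v|^{1/2}A$ a.e., and in $L^4(Q)$ by generalized dominated convergence. Hence $J_n\rightharpoonup|v|^{1/2}AG$ in $L^2(0,T;L^{4/3}(\Omega))$. This proves (3.2) for $\phi\in\bigcup_kV_k$. That union is dense in $Z$, and therefore in $W^{1,4}(\Omega)$. So (3.2) holds as stated, with $S_t\in L^2(0,T;W^{1,4}(\Omega)')$. The initial condition and the conservation of $\int_\Omega S$ follow from the convergence in $C([0,T];H)$.

To prove (3.3), we integrate (4.3) over $(s,t)$. For $s=0$ and, along a subsequence, for a.e. $s$, we have $S_n(s)\to S(s)$ in $V$. The energies at time $s$ therefore converge. For every $t$ we have $S_n(t)\rightharpoonup S(t)$ in $V$, and $\mathcal E(t,\cdot)$ is weakly lower semicontinuous on $V$. Finally,

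$$\mathbf 1_{\{v\ne0\}}A_n^{1/2}G_n\rightharpoonup A^{1/2}G\qquad\text{in }L^2(Q),$$

so the dissipation is lower semicontinuous too. This gives (3.3). A diagonal argument in $T$ proves the last assertion. ∎

## 5 Proofs of Theorem 2 and Proposition 3.1

Let $\mathsf d(x)=\operatorname{dist}(x,\partial\Omega)$. Choose $\ell_0\in(0,1]$ and $\kappa_0\ge1$ such that $\mathsf d$ is $C^2$ with $|\Delta\mathsf d|\le\kappa_0$ on $\{x\in\Omega:\mathsf d(x)<\ell_0\}$. For $0<\ell\le1$, define the compact convex set

$$\mathcal B_\ell=\{z\in X:\ \|z\|_\infty\le M,\ \operatorname{Lip}z\le3M/\ell\}.$$

By Lemma 2.1, $g(t,\cdot)$ is uniformly continuous on $\mathcal B_\ell$ for the maximum norm, uniformly in $t$. The same lemma gives

$$\|g(t,z)\|_\infty\le\Gamma(\ell):=C_M\ln(e+1/\ell)\qquad\text{for }z\in\mathcal B_\ell. \tag{5.1}$$

Since this bound is logarithmic, we can fix $\ell_*\in(0,\ell_0]$ such that

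$$3\kappa_0\ell_*\le\tfrac12,\qquad\Gamma(\ell)\le\frac{M}{2\ell^2}\quad\text{for }0<\ell\le\ell_*. \tag{5.2}$$

By cut-off and mollification, choose $S_{0,n}\in C_c^\infty(\Omega)$ converging uniformly to $S_0$, with $\inf S_0\le S_{0,n}\le\sup S_0$. Pick $0<\lambda_n\le\min\{\ell_*,1/n\}$ with $\operatorname{Lip}S_{0,n}\le M/\lambda_n$, and put

$$\ell_n(t)=\min\{\ell_*,(\lambda_n^3+Mt)^{1/3}\}\ \ge\ \ell_\infty(t):=\min\{\ell_*,(Mt)^{1/3}\}.$$

Let $a_n\ge1/n$ be a smooth radial function on $\mathbb R^d$, constant outside a ball, with

$$a_n(p)=(n^{-2}+|p|^2)^{1/2}\qquad\text{for }|p|\le3M/\lambda_n.$$

Given $h\in C^\infty(\overline Q)$, we consider

$$z_t=a_n(\nabla z)\Delta z+\big(a_n(\nabla z)-\tfrac1n\big)h,\qquad z|_{\partial\Omega}=0,\qquad z(0)=S_{0,n}. \tag{5.3}$$

This problem is uniformly parabolic, with smooth coefficients that are constant in $\nabla z$ outside a ball. The first-order compatibility condition holds because $a_n(0)=1/n$. By [17, Ch. VI, Thm. 4.1], it has a unique solution for which $z$, $\nabla z$, $D^2z$ and $z_t$ are Hölder continuous on $\overline Q$.

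### 5.1 A priori estimates

Throughout this subsection we assume that

$$\|h(t)\|_\infty\le\Gamma(\ell_n(t))\qquad\text{for }0\le t\le T. \tag{5.4}$$

**First estimate.** Let $\epsilon>0$. If $z-\epsilon t$ had a maximum with $x\in\Omega$ and $t>0$, then (5.3) would give $\epsilon\le z_t=\frac1n\Delta z\le0$ there. The same argument applies to minima. Hence

$$\inf S_0\le z\le\sup S_0. \tag{5.5}$$

**Second estimate.** Write $\ell=\ell_n(t)$, and define

$$\omega(r,t)=M\frac r\ell\Big(3-\frac r\ell\Big)\qquad\text{for }0\le r\le\ell.$$

Then $2Mr/\ell\le\omega\le3Mr/\ell$ and $\omega(\ell,t)=2M$. Moreover,

$$\frac M\ell\le\omega_r\le\frac{3M}\ell,\qquad\omega_{rr}=-\frac{2M}{\ell^2},\qquad\omega_t\ge-\frac{3M^2}{8\ell^3}. \tag{5.6}$$

Here $\omega_t$ is the left derivative. We have used $\ell_n'\le M/(3\ell_n^2)$ and $\max_{[0,1]}s(3-2s)=9/8$. We claim that

$$|z(x,t)|\le\omega(\mathsf d(x),t)\qquad\text{whenever }\mathsf d(x)\le\ell_n(t). \tag{5.7}$$

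Suppose that $z-\omega(\mathsf d,t)$ has a positive maximum on this compact set. By (5.5) and the choice of $\lambda_n$, it is attained where $t>0$ and $0<\mathsf d<\ell$. At that point,

$$|\nabla z|=\omega_r,\qquad\Delta z\le\omega_{rr}+\kappa_0\omega_r,\qquad z_t\ge\omega_t.$$

In particular $a_n(\nabla z)\ge M/\ell$. By (5.2)–(5.4),

$$z_t\le a_n(\nabla z)\Big(-\frac{2M}{\ell^2}+\frac{3\kappa_0M}{\ell}+\Gamma(\ell)\Big)\le-\frac{M^2}{\ell^3}.$$

This contradicts (5.6). The argument for $-z$ is identical, so (5.7) holds.

**Third estimate.** Suppose that

$$z(x,t)-z(y,t)-\omega(|x-y|,t)$$

has a positive maximum over $x,y\in\overline\Omega$ and $0\le t\le T$ with $|x-y|\le\ell_n(t)$. As before, $t>0$ and $0<|x-y|<\ell$ at the maximum. Neither point lies on $\partial\Omega$, by (5.7) and the monotonicity of $\omega$ in $r$.

With $\mathbf e=(x-y)/|x-y|$, we have

$$\nabla z(x,t)=\nabla z(y,t)=\omega_r\mathbf e=:p.$$

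We take second variations along $(\xi,\xi)$ for $\xi\perp\mathbf e$, and along $(\mathbf e,-\mathbf e)$. Adding them gives $\Delta z(x,t)-\Delta z(y,t)\le4\omega_{rr}$. The coefficient $a_n(p)\ge M/\ell$ is the same at the two points. Therefore

$$\omega_t\le z_t(x,t)-z_t(y,t)\le a_n(p)\Big(-\frac{8M}{\ell^2}+2\Gamma(\ell)\Big)\le-\frac{7M^2}{\ell^3},$$

which again contradicts (5.6).

Pairs with $|x-y|\ge\ell$ are covered by (5.5), and pairs with one point outside $\Omega$ by (5.7). We conclude that

$$z(t)\in\mathcal B_{\ell_n(t)}\qquad\text{for }0\le t\le T. \tag{5.8}$$

In particular, $a_n(\nabla z)=(n^{-2}+|\nabla z|^2)^{1/2}$ everywhere.

**Fourth estimate.** Let $\phi\in C_c^\infty(\Omega)$. At an interior spatial maximum of $\pm(z-\phi)$ we have $\nabla z=\nabla\phi$, and hence

$$\pm z_t\le(1+\|\nabla\phi\|_\infty)\big(\|\Delta\phi\|_\infty+\Gamma(\ell_\infty(t))\big).$$

The maximum principle then gives, for $0\le s\le t\le T$,

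$$\|z(t)-z(s)\|_\infty\le2\|z(s)-\phi\|_\infty+C_\phi\int_s^t\big(1+\Gamma(\ell_\infty(\tau))\big)\,d\tau. \tag{5.9}$$

The integrand lies in $L^2(0,T)$. Also, every compact subset of $X$ has finite $\epsilon$-nets in $C_c^\infty(\Omega)$. So (5.9) gives a modulus of continuity, independent of $n$, as long as $z(s)$ ranges over a fixed compact set.

**Fifth estimate.** Put $\rho=a_n(\nabla z)$. We test (5.3) by $-\Delta z$ and use Young's inequality to obtain

$$\frac d{dt}\|\nabla z\|^2+\int_\Omega\rho|\Delta z|^2\le\Gamma(\ell_\infty(t))^2\int_\Omega\rho. \tag{5.10}$$

For $s>0$, estimate (5.8) bounds $\rho$ on $\Omega\times[s,T]$ uniformly in $n$. From (5.10), (5.3) and Lemma 2.3 we deduce

$$\int_s^T\!\!\int_\Omega\big(|z_t|^2+\zeta^2\rho|D^2z|^2\big)\le C(s,T,M,\zeta)\qquad\text{for }\zeta\in C_c^\infty(\Omega). \tag{5.11}$$

### 5.2 Passage to the limit

In the Appendix we construct solutions $S_n$ of (5.3) for which $h=h_n$ satisfies (5.4) and is a mollification of $g[S_n]$ at scale $1/n$.

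The initial data converge in $X$, and $S_n(t)\in\mathcal B_{\ell_\infty(t)}$ for $t>0$. By (5.9) and the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T];X)$ to some $S$. Estimates (5.5) and (5.8) give (3.5). By Lemma 2.1, $h_n\to g[S]$ locally uniformly in $Q$. In addition, $a_n(p)\to|p|$ locally uniformly. By the stability of viscosity solutions [11, §6], $S$ solves Problem 2.

Fix $s>0$, and set $v_n=\nabla S_n$, $\rho_n=a_n(v_n)$ and $U_n=|v_n|^{1/2}v_n$. The gradients of $U_n$ and of $\rho_n^{3/2}$ are bounded by $\frac32\rho_n^{1/2}|D^2S_n|$. By (5.11), both sequences are bounded in $L^2(s,T;H^1_{\rm loc})$. Thus, for $0\le\zeta\in C_c^\infty(\Omega)$,

$$\int_s^T\!\!\int_\Omega\zeta(U_n-U_k)\cdot(v_n-v_k)=-\int_s^T\!\!\int_\Omega(S_n-S_k)\operatorname{div}\big(\zeta(U_n-U_k)\big)\to0.$$

The integrand on the left is at least $c\,\zeta|v_n-v_k|^{5/2}$. So, along a subsequence, $v_n\to\nabla S$ a.e. and boundedly on $\Omega\times(s,T)$. This and (5.11) give (3.6), as well as $\rho_n^{3/2}\rightharpoonup|U|$ in $L^2(s,T;H^1_{\rm loc})$.

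Equation (5.3) can be written as

$$\partial_tS_n=\operatorname{div}(\rho_nv_n)-\tfrac23\rho_n^{-1/2}v_n\cdot\nabla\rho_n^{3/2}+(\rho_n-\tfrac1n)h_n.$$

Each term converges in distributions to its counterpart in (3.7). Since $|\nabla S|\nabla S=|U|^{1/3}U$ belongs to $L^2(s,T;H^1_{\rm loc})$, all the limits are functions, and (3.7) holds a.e. This proves Theorem 2. ∎

**Proof of Proposition 3.1.** We choose $S_{0,n}$ with the same pointwise bounds, but converging to $S_0$ in $H_0^1(\Omega)$. The arguments on intervals $[s,T]$ with $s>0$ are unchanged. Applying Gronwall's lemma to (5.10) from $t=0$, we find that $S_n$ is bounded in $L^\infty(0,T;H_0^1(\Omega))$ and that $\rho_n^{1/2}\Delta S_n$ is bounded in $L^2(Q)$. By (5.3), $\partial_tS_n$ is then bounded in $L^2(0,T;L^{4/3}(\Omega))$. Hence a subsequence converges in $C([0,T];H)$ [19], and $S(0)=S_0$. ∎

## 6 Proofs of Theorems 3 and 4

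**Proof of Theorem 3.** Let $S^1$ be a solution given by Theorem 2, and let $S^2$ be any solution of Problem 2. Enlarging $M$ if necessary, we may assume that both are bounded by $M$. Set

$$g^i=g[S^i],\qquad y(t)=\|S^1(t)-S^2(t)\|_\infty,\qquad L(t)=C_M(1+t^{-1/3}),$$

and $\beta(t)=L(t)\|g^1(t)-g^2(t)\|_\infty$. The function $\beta$ is continuous on $(0,T]$. We first show that

$$y(t)\le y(s)+\int_s^t\beta\qquad\text{for }0<s<t<T. \tag{6.1}$$

Suppose that $S^1-S^2$ exceeds the right-hand side somewhere. Then, for some $\eta>0$ and every $\epsilon>0$, the function

$$S^1(x,t)-S^2(x',t)-\frac{|x-x'|^2}{2\epsilon}-y(s)-\int_s^t\beta-\frac\eta{T-t}$$

has a maximum on $\overline\Omega^2\times[s,T)$ which is bounded below by a positive constant. As $\epsilon\to0$, the maximum points accumulate only where $x=x'\in\Omega$ and $s<t<T$. For small $\epsilon$ they are therefore interior. The vector $p=(x-x')/\epsilon$ is the gradient of a smooth function touching $S^1(\cdot,t)$ from above, so $|p|\le L(t)$.

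We apply the parabolic theorem on sums [11, Thm. 8.3]. It provides $(q_1,p,X_1)$ in the closed superjet of $S^1$ at $(x,t)$ and $(q_2,p,X_2)$ in the closed subjet of $S^2$ at $(x',t)$, with

$$X_1\le X_2,\qquad q_1-q_2=\beta(t)+\frac\eta{(T-t)^2}.$$

Subtracting the two viscosity inequalities, we get

$$\beta(t)+\frac\eta{T^2}\le|p|\big(g^1(x,t)-g^2(x',t)\big)\le\beta(t)+L(t)\,|g^2(x,t)-g^2(x',t)|.$$

The last term tends to zero with $\epsilon$, which is a contradiction. The difference $S^2-S^1$ is treated in the same way, so (6.1) holds.

Next, $[S^1(t)-S^2(t)]_\gamma\le\Lambda(t):=C(1+t^{-k})$ for some $\gamma$ and $k$. Put $Y=y/(2eM)\le1/e$. For $y>0$ we have

$$e+\Lambda/y\le(e+\Lambda)(1+1/y)\le(e+\Lambda)/Y.$$

Lemma 2.1 and the local Lipschitz continuity of $W'$ therefore give

$$\beta\le CL\,y\ln(e+\Lambda/y)\le C(1+t^{-1/2})\,Y\ln(1/Y).$$

If $y(t)=0$, then $\beta(t)=0$. Letting $s\to0$ in (6.1), we obtain

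$$Y(t)\le Y(0)+C\int_0^t(1+\tau^{-1/2})\,Y\ln(1/Y)\,d\tau.$$

The function $r\ln(1/r)$ increases on $[0,1/e]$. Osgood's lemma yields

$$Y(t)\le Y(0)^{\exp(-C(t+2\sqrt t))}.$$

In particular, $S^1=S^2$ if the initial data agree. Every solution is thus the one given by Theorem 2. We may then take $\gamma=1/2$, $k=1/3$ and constants independent of $T$, and (3.8) follows. ∎

**Proof of Theorem 4.** Time translates of solutions are solutions. By (3.5) and Theorem 3, the solution operators $\Sigma(t)$ form a semigroup of continuous maps on the complete metric space $X_M$. For $t\ge1$, estimate (3.5) places $\Sigma(t)X_M$ in the compact set $\{z\in X_M:\operatorname{Lip}z\le2C_M\}$. A semigroup of continuous maps with a compact absorbing set has a global attractor contained in that set [20, Thm. I.1.1]. ∎

## Appendix

We construct the functions $S_n$ used in Section 5.2. Fix $n$, and consider the nonempty closed convex set

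$$\mathcal K=\{y\in C([0,T];X):\ y(t)\in\mathcal B_{\ell_n(t)}\text{ for all }t\}.$$

For $y\in\mathcal K$, extend $g[y]$ by zero outside $\overline\Omega$, and by its value at $T$ for $t>T$. Let $\varrho_n$ be a smooth probability density supported in $B_{1/n}(0)\times(0,1/n)$, and set

$$h[y](x,t)=\iint\varrho_n(\xi,\tau)\,g[y](x+\xi,t+\tau)\,d\xi\,d\tau.$$

This function is smooth on $\overline Q$. It averages only over later times, and $\Gamma(\ell_n(\cdot))$ is nonincreasing. Hence (5.1) implies (5.4).

Let $\mathcal Fy$ be the solution of (5.3) with $h=h[y]$. By (5.8), $\mathcal F$ maps $\mathcal K$ into itself. All values $\mathcal Fy(t)$ lie in the compact set $\mathcal B_{\lambda_n}$, so (5.9) shows that $\mathcal F(\mathcal K)$ is relatively compact.

At an interior spatial extremum of $\mathcal Fy_1-\mathcal Fy_2$, the two gradients coincide. The maximum principle therefore gives

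$$\|\mathcal Fy_1-\mathcal Fy_2\|_{C(\overline Q)}\le T\,(\sup a_n)\,\|g[y_1]-g[y_2]\|_{C(\overline Q)}.$$

By Lemma 2.1, $\mathcal F$ is continuous. Schauder's theorem provides a fixed point $S_n$, and we take $h_n=h[S_n]$.

## References

1. S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964), 35–92.
2. H.-D. Alber, P. Zhu, Solutions to a model with nonuniformly parabolic terms for phase evolution driven by configurational forces, *SIAM J. Appl. Math.* 66 (2006), 680–699.
3. H.-D. Alber, P. Zhu, Evolution of phase boundaries by configurational forces, *Arch. Ration. Mech. Anal.* 185 (2007), 235–286.
4. H.-D. Alber, P. Zhu, Solutions to a model for interface motion by interface diffusion, *Proc. Roy. Soc. Edinburgh Sect. A* 138 (2008), 923–955.
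5. H.-D. Alber, P. Zhu, Solutions to a model with Neumann boundary conditions for phase transitions driven by configurational forces, *Nonlinear Anal. Real World Appl.* 12 (2011).
6. O. Alvarez, P. Hoch, Y. Le Bouar, R. Monneau, Dislocation dynamics: short-time existence and uniqueness of the solution, *Arch. Ration. Mech. Anal.* 181 (2006), 449–504.
7. B. Andrews, J. Clutterbuck, Time-interior gradient estimates for quasilinear parabolic equations, *Indiana Univ. Math. J.* 58 (2009), 351–380.
8. J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, *Comm. Math. Phys.* 94 (1984), 61–66.
9. L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, *Nonlinear Anal.* 19 (1992), 581–597.
10. A. Cianchi, V. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, *Arch. Ration. Mech. Anal.* 229 (2018), 569–599.
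11. M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992), 1–67.
12. C. M. Elliott, H. Garcke, On the Cahn–Hilliard equation with degenerate mobility, *SIAM J. Math. Anal.* 27 (1996), 404–423.
13. M. Giaquinta, L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.
14. M. Grasselli, A. Miranville, R. Rossi, G. Schimperna, Analysis of the Cahn–Hilliard equation with a chemical potential dependent mobility, *Comm. Partial Differential Equations* 36 (2011), 1193–1238.
15. M. E. Gurtin, Generalized Ginzburg–Landau and Cahn–Hilliard equations based on a microforce balance, *Physica D* 92 (1996), 178–192.
16. H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, *J. Differential Equations* 83 (1990), 26–78.
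17. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
18. Y. Ou, P. Zhu, Spherically symmetric solutions to a model for phase transitions driven by configurational forces, *J. Math. Phys.* 52 (2011); arXiv:1102.0939.
19. J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987), 65–96.
20. R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.
21. P. Zhu, Solvability via viscosity solutions for a model of phase transitions driven by configurational forces, *J. Differential Equations* 251 (2011), 2833–2852; arXiv:0912.5322.
22. P. Zhu, Spherically symmetric solutions to a model for interface motion by interface diffusion, in *Applications of Mathematics 2013*, Prague, 240–247.
23. P. Zhu, Viscosity solutions to a new phase-field model for martensitic phase transformations, in *Applications of Mathematics 2015*, Prague, 256–263.
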